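\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[centering, hmargin=1in, vmargin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\kum}{Kum}
\DeclareMathOperator{\rank}{rank}

\title{Double covers of Kummer surfaces via four reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mehran determined, in terms of period lattices, which K3 surfaces map rationally with degree two onto a given Kummer surface. We give a short proof of her theorem. The lattice embedding that produces the map is written down as a product of at most four reflections, by one formula valid for every abelian surface. We also show that the $2$-adic condition in the theorem follows from the other conditions.
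\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex abelian surface. Resolving the sixteen nodes of $A/\{\pm1\}$ gives a K3 surface, the Kummer surface $\kum(A)$, whose period lattice is $T_A(2)$. The same surface is also birational to quotients of K3 surfaces by involutions. Shioda and Inose constructed such quotients in Picard number twenty (\cite{SI}), and Morrison showed that every K3 surface $X$ with $T_X$ Hodge isometric to $T_A$ has a rational map of degree two
$$X \stackrel{\tau}\dashrightarrow \kum(A)$$
(\cite{Mor}). Mehran then found all the K3 surfaces with such a map (\cite[Theorem 3.1]{Meh}). They are those for which $T_X$ is Hodge isometric to a sublattice of $T_A$ that satisfies
$$T_A/T_X\simeq(\Z/2\Z)^\alpha,\qquad 0\le\alpha\le4,$$
together with a $2$-adic condition on its discriminant.

The purpose of this note is to give a simpler proof of this classification. Its difficult half is the existence of $\tau$, which comes down to finding a suitable embedding of $T_X$ into $U^3\oplus E_8(-2)$. In \cite{Meh} the embedding is obtained indirectly. One glues $T_X$ to $E_8(-2)$, computes the discriminant form of the resulting overlattice, and checks the hypotheses of Nikulin's existence theorem for primitive embeddings prime by prime, with the help of an inequality on the lengths of finite quadratic forms. The $2$-adic condition is one of these hypotheses.

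We replace these steps by a formula. The sublattice $T_X\subset T_A$ is cut out by $\alpha$ congruences $t\cdot h_i\equiv0 \pmod 2$, with $h_i\in \HH^2(A,\Z)\simeq U^3$. We complete each $h_i$ to a vector $r_i$ of square $-2$ in the dual of $U^3\oplus E_8(-2)$, and the product of the reflections in $r_1,\dots,r_\alpha$ is the required embedding. No $2$-adic hypothesis appears. Discriminant forms are needed only to state Mehran's condition, and a separate lemma shows that it always holds.

The other ingredients are known. The translation of the problem into lattices is due to Nikulin (\cite{N4}); in section 2 we derive it from the standard theorems on K3 surfaces. The argument for the bound $\alpha\le4$ is Mehran's, written in coordinates. For $\alpha=0$ our embedding is Morrison's. The closest precedent for the construction is Ma's proof of the Kummer sandwich theorem, which treats all abelian surfaces at once by means of one explicit embedding $U(2)^3\hookrightarrow U^3\oplus E_8(-2)$ (\cite[Lemma 2.4]{Ma}).

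\section{Lattices and Nikulin involutions}

In this section we fix notation, state the results that we quote, and describe rational maps of degree two in terms of period lattices.

By a lattice we mean a finitely generated free abelian group with a rational-valued symmetric bilinear form $x\cdot y$. It is integral if the form takes integer values, and even if moreover all squares are even. We write $S(m)$ for $S$ with its form multiplied by $m$. Embeddings preserve the forms, and an embedding is primitive if its image is a direct summand of the underlying group. Let $U$ be the hyperbolic plane and let $E=E_8(-1)$. The unimodular lattice $E$ has a basis $e_1,\dots,e_8$ with
$$e_i^2=-2,\qquad e_1\cdot e_2=e_2\cdot e_3=\dots=e_6\cdot e_7=e_3\cdot e_8=1,$$
the remaining pairs being orthogonal.

On the K3 lattice $\Lambda=U^3\oplus E\oplus E$ consider the involution $\sigma(u,x,y)=(u,y,x)$. Let $P\simeq U^3\oplus E_8(-2)$ be its invariant lattice and put $P^*=\frac12(1+\sigma)\Lambda$; this is the dual of $P$. Writing $[u,v]=(u,\frac v2,\frac v2)$, we have
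$$P^*=\{[u,v]\mid u\in U^3,\ v\in E\},\qquad P=\{[u,v]\mid u\in U^3,\ v\in 2E\},$$
\begin{equation}\label{form}
[u,v]\cdot[u',v']=u\cdot u'+\tfrac12\,v\cdot v'.
\end{equation}
We regard $U^3$ as a sublattice of $P^*$ through $u\mapsto[u,0]$.

All surfaces are complex and projective. For a K3 or abelian surface $X$, the period lattice $T_X$ is the orthogonal complement in $\HH^2(X,\Z)$ of the N\'eron--Severi lattice $S_X$. It is also the smallest primitive sublattice whose complexification contains $\HH^{2,0}(X)$. For an abelian surface $A$ we have $\HH^2(A,\Z)\simeq U^3$ and $\rank T_A\le5$, and there is a Hodge isometry (\cite{N1}, \cite[\S4]{Mor})
\begin{equation}\label{kummer}
T_{\kum(A)}\simeq T_A(2).
\end{equation}
A marking of a K3 surface $X$ is an isometry $\HH^2(X,\Z)\simeq\Lambda$. A root is a vector $r$ with $r^2=-2$, and the reflection in $r$ is the isometry $x\mapsto x+(x\cdot r)r$.

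\begin{theorem}[\cite{PS}, {\cite[Chapters 7 and 8]{Huy}}]\label{torelli}
Let $X$ and $X'$ be K3 surfaces.
\begin{enumerate}
\item If there is a Hodge isometry $\HH^2(X',\Z)\to\HH^2(X,\Z)$, then $X\simeq X'$. If it sends some ample class to an ample class, it is induced by exactly one isomorphism.
\item The hyperplanes orthogonal to the roots of $S_X$ are locally finite in the cone $\{h\in S_X\otimes\mathbb R\mid h^2>0\}$. If $h\in S_X$ lies in this cone and on none of the hyperplanes, then some product of reflections in roots of $S_X$ sends $h$ or $-h$ to an ample class.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{N3}, {\cite[Corollary 2.10]{Mor}}]\label{unique}
Let $T$ be an even lattice of signature $(2,n-2)$ with $n\le10$. Any two primitive embeddings of $T$ into $\Lambda$ differ by an isometry of $\Lambda$.
\end{theorem}

\noindent Thus a Hodge isometry between period lattices of rank at most ten extends to $\HH^2$, and the two K3 surfaces are isomorphic by theorem \ref{torelli}.

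An involution of a K3 surface $X$ is a \textit{Nikulin involution} if it acts trivially on $\HH^{2,0}(X)$.

\begin{theorem}[\cite{N2}, {\cite[\S5]{Mor}}; see {\cite[\S1]{vGS}}]\label{involution}
Let $\iota$ be a Nikulin involution of $X$. Then $\iota^*=\sigma$ for a suitable marking. The involution has eight fixed points, and the minimal resolution $Y$ of $X/\iota$ is a K3 surface. The primitive closure $N\subset\HH^2(Y,\Z)$ of the span of the eight exceptional curves has rank $8$ and discriminant $2^6$.
\end{theorem}

The next two statements are Nikulin's (\cite{N4}; see also \cite[Proposition 2.1]{Ma}). The description of $\tau_*$ in the first proof can be found in \cite[\S1]{vGS}.

\begin{lemma}\label{quotient}
In the situation of theorem \ref{involution}, choose any marking with $\iota^*=\sigma$. Then $T_X\subset P$, and $T_Y(\frac12)$ is Hodge isometric to $(T_X\otimes\Q)\cap P^*$.
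\end{lemma}

\begin{proof}
The sublattice $P\subset\Lambda$ is primitive and $\HH^{2,0}(X)\subset P\otimes\mathbb C$, so $T_X\subset P$. Let $\epsilon:Z\to X$ be the blow-up of the fixed points, let $p:Z\to Y$ be the quotient map, and put $\tau_*=p_*\epsilon^*$. We have $\tau_*\sigma=\tau_*$ and $p^*\tau_*=\epsilon^*(1+\sigma)$. The first equality gives $\tau_*P^*=\tau_*\Lambda\subset\HH^2(Y,\Z)$. The second and the projection formula give
$$\tau_*x\cdot\tau_*y=x\cdot(y+\sigma y)=2\,x\cdot y\qquad (x,y\in P^*).$$
The image of $\tau_*$ is orthogonal to the exceptional curves of $Y$, because $\epsilon$ contracts their preimages. So $\tau_*$ embeds $P^*(2)\simeq U(2)^3\oplus E$ into $N^\perp$. Both lattices have rank $14$ and discriminant $2^6$ up to sign, hence $\tau_*:P^*(2)\to N^\perp$ is an isometry. It sends $\HH^{2,0}(X)$ to $\HH^{2,0}(Y)$, so it identifies the smallest primitive sublattices whose complexifications contain these lines. These are $(T_X\otimes\Q)\cap P^*$ and $T_Y$.
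\end{proof}

\begin{prop}\label{criterion}
Let $X$ and $Y$ be K3 surfaces with $\rank T_Y\le10$. There is a rational map of degree two $X\dashrightarrow Y$ if and only if there is a primitive embedding $j:T_Y(\frac12)\hookrightarrow P^*$ such that the finite-index sublattice $j^{-1}(P)$ is Hodge isometric to $T_X$.
\end{prop}

\begin{proof}
Suppose that the map exists. Birational maps between K3 surfaces are isomorphisms, so the covering involution $\iota$ is regular. It fixes the pullback of a nonzero holomorphic two-form on $Y$. Hence it is a Nikulin involution, and $Y$ is the minimal resolution of $X/\iota$. Lemma \ref{quotient} provides $j$, since $(T_X\otimes\Q)\cap P=T_X$.

Now suppose that $j$ is given. It restricts to a primitive embedding $T_X\hookrightarrow P\subset\Lambda$, which extends to a marking of $X$ by theorem \ref{unique}. In this marking $\sigma$ fixes $T_X$ pointwise, so it is a Hodge isometry. Let $S^+=S_X\cap P$ be the orthogonal complement of $T_X$ in $P$. It contains a vector of positive square, as $P$ has three positive directions and $T_X$ has two. A class in $S_X$ orthogonal to $S^+$ is orthogonal to $P$, so it has the form $(0,x,-x)$ and its square is divisible by four. Thus no root of $S_X$ is orthogonal to all of $S^+$, and by local finiteness some $h\in S^+$ with $h^2>0$ is orthogonal to no root of $S_X$.

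Choose a product $w$ of reflections in roots of $S_X$ such that $w(h)$ or $-w(h)$ is ample. By theorem \ref{torelli}, $w\sigma w^{-1}=\iota^*$ for an involution $\iota$ of $X$. Since $w$ is the identity on $T_X$, this is a Nikulin involution, and changing the marking by $w^{-1}$ gives $\iota^*=\sigma$ without moving $T_X$. By lemma \ref{quotient}, the minimal resolution $Y'$ of $X/\iota$ has Hodge isometries
$$T_{Y'}(\tfrac12)\simeq(T_X\otimes\Q)\cap P^*=j\bigl(T_Y(\tfrac12)\bigr)\simeq T_Y(\tfrac12),$$
where the equality holds because $j$ is primitive. Therefore $Y'\simeq Y$.
\end{proof}

We end with the notation for the $2$-adic condition. For a non-degenerate even lattice $T$, let $D_T=T^*/T$ be its discriminant group, with quadratic form $q_T(x)=x^2 \bmod 2\Z$. Let $q_2$ be the restriction of $q_T$ to the $2$-component $(D_T)_2$, and let $l((D_T)_2)$ be the least number of generators of that group. We call a finite quadratic form \textit{odd} if it has an orthogonal summand $\Z/2\Z$ with form $\frac{x^2}{2\theta}$, $\theta\in\Z_2^*$. If $q_2$ is not odd, there is up to isometry exactly one $2$-adic lattice $K(q_2)$ of rank $l((D_T)_2)$ with discriminant form $q_2$ (\cite[Theorem 1.9.1]{N3}). Its determinant $|K(q_2)|$ is defined modulo $(\Z_2^*)^2$. We write $u(2)$ for the discriminant form of $U(2)$.

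\section{Classification Theorem}

We now prove Mehran's theorem and use it to count the double covers of a Kummer surface.

\begin{theorem}\label{main}
Let $A$ be an abelian surface and $X$ a K3 surface. There is a rational map of degree two $X\dashrightarrow\kum(A)$ if and only if there is an embedding $T_X\hookrightarrow T_A$ with the following properties:
\begin{enumerate}
\item it respects the Hodge decompositions;
\item $T_A/T_X\simeq(\Z/2\Z)^\alpha$ with $0\le\alpha\le4$;
\item if $\alpha=\frac12\bigl(\rank T_X+l((D_{T_X})_2)\bigr)-3$ and $q_2\oplus u(2)^{4-\alpha}$ is not odd, where $q_2=(q_{T_X})_2$, then $|D_{T_X}|\equiv\pm|K(q_2)|$ modulo $(\Z_2^*)^2$.
\end{enumerate}
Moreover, $(3)$ follows from $(2)$ and may be omitted.
\end{theorem}

\begin{proof}
The last assertion is lemma \ref{redundant} below, so we only consider $(1)$ and $(2)$. By \eqref{kummer} and proposition \ref{criterion}, the map exists if and only if $T_X$ is Hodge isometric to $j^{-1}(P)$ for some primitive embedding $j:T_A\hookrightarrow P^*$.

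Suppose that such a $j$ exists. It gives an embedding $T_X\hookrightarrow T_A$ satisfying $(1)$, and an injection
$$T_A/T_X\hookrightarrow P^*/P=E/2E\simeq(\Z/2\Z)^8.$$
If $[u,v]$ and $[u',v']$ lie in the integral lattice $j(T_A)$, then $v\cdot v'$ is even by \eqref{form}. The image of $T_A/T_X$ is therefore contained in its own orthogonal complement for the non-degenerate bilinear form on $E/2E$. Its dimension is at most four, which is $(2)$.

For the converse, let $T_X\subset T_A$ satisfy $(1)$ and $(2)$. Then $T_X$ is the common kernel of $\alpha$ homomorphisms $T_A\to\Z/2\Z$. Since $T_A$ is primitive in the unimodular lattice $\HH^2(A,\Z)\simeq U^3$, there are $h_1,\dots,h_\alpha\in U^3$ such that
$$T_X=\{t\in T_A\mid t\cdot h_1\equiv\dots\equiv t\cdot h_\alpha\equiv0 \pmod 2\}.$$

\noindent\textit{Claim:} For any $h_1,\dots,h_\alpha\in U^3$ with $\alpha\le4$, there is a primitive embedding $g:U^3\hookrightarrow P^*$ such that $g(t)\in P$ if and only if all the integers $t\cdot h_i$ are even.

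\smallskip
Given the claim, the restriction $j$ of $g$ to $T_A$ is primitive and $j^{-1}(P)=T_X$, so the map exists.

\smallskip
\noindent\textit{Proof of the claim:} Only the classes of the $h_i$ modulo $2$ matter, and we may assume that $h_i^2\in\{0,2\}$. Indeed, the square on $U^3$ is $2(x_1y_1+x_2y_2+x_3y_3)$. A vector with coordinates in $\{0,1\}$ has square $0$, $2$, $4$ or $6$, and in the last two cases changing the sign of one coordinate lowers the square by $4$.

Consider the following vectors of $E$:
$$b_1=e_1+e_3,\qquad b_2=e_3+e_5,\qquad b_3=e_3+e_7,\qquad b_4=e_1+e_2+e_3+e_6.$$
They satisfy $b_i^2=-4$ and $b_i\cdot e_8=1$, and their mutual products are even: $b_2\cdot b_4=b_3\cdot b_4=0$ and the other four equal $-2$. For $1\le i\le\alpha$ put
$$v_i=b_i+(h_i^2)\,e_8,\qquad r_i=[h_i,v_i]\in P^*.$$
We have $v_i^2=-4$ if $h_i^2=0$, and $v_i^2=-8$ if $h_i^2=2$. In both cases $r_i^2=-2$ by \eqref{form}.

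Let $L\subset P^*$ be the lattice of all $[u,v]$ with $u\in U^3$ and $v\in\Z v_1+\dots+\Z v_\alpha$. It is integral, because all the products $v_i\cdot v_k$ are even. The vectors $b_1,b_2,b_3,b_4,e_2,e_3,e_4,e_8$ form a basis of $E$, so the $v_i$ are also part of a basis of $E$, and $L$ is primitive in $P^*$. The reflection $s_i$ in the root $r_i$ is an isometry of $L$ onto itself. As $U^3$ is primitive in $L$, the product
$$g=s_\alpha\circ\dots\circ s_1$$
restricts to a primitive embedding $U^3\hookrightarrow L\subset P^*$. Applying the reflections one at a time to $t\in U^3$, we find
$$g(t)=t+\sum_{i=1}^\alpha c_ir_i,\qquad\text{where}\quad c_i=t\cdot h_i+\sum_{k<i}c_k\,(r_k\cdot r_i).$$
Now $g(t)\in P$ means that $\sum c_iv_i\in2E$, that is, that all the $c_i$ are even. The equations for the $c_i$ are unitriangular with integer coefficients, so this happens exactly when all the $t\cdot h_i$ are even.
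\end{proof}

\begin{lemma}\label{redundant}
Condition $(2)$ of theorem \ref{main} implies condition $(3)$.
\end{lemma}

\begin{proof}
Put $n=\rank T_X$ and $l=l((D_{T_X})_2)$, and assume the hypotheses of $(3)$. Then $n+l=6+2\alpha$ and $q_2$ is not odd. Two vectors of $T_X\otimes\Z_2$ whose product is a unit span a unimodular plane, which splits off. Hence
$$T_X\otimes\Z_2=T_0\oplus K,$$
where $T_0$ is an orthogonal sum of planes $\left(\begin{smallmatrix}2a_i&1\\1&2d_i\end{smallmatrix}\right)$ and all products in $K$ are even. The lattice $K$ has rank $l$ and discriminant form $q_2$, so $K=K(q_2)$. All squares in $K$ are divisible by four, since a vector of square $2\theta$ with $\theta\in\Z_2^*$ would split off and make $q_2$ odd. We have $|D_{T_X}|\equiv\pm\det T_0\cdot\det K$ modulo $(\Z_2^*)^2=1+8\Z_2$, so it suffices to show that $\det T_0\equiv\pm1\pmod 8$.

The space $V=\HH^2(A,\Z/2\Z)=U^3/2U^3$, with the quadratic form $x^2/2 \bmod 2$, has Arf invariant zero. By $(2)$, the image of $T_X$ in $V$ is $T_X/2T_A$, of dimension $n-\alpha$. The image $V_0$ of $T_0$ is non-degenerate, of dimension $n-l$ and Arf invariant $\sum a_id_i$. So the image of $K$ has dimension at least $l-\alpha$. It lies in $V_0^\perp$, and the quadratic form vanishes on it. But
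$$\dim V_0^\perp=6-n+l=2(l-\alpha),$$
so $V_0^\perp$ is hyperbolic. By additivity of the Arf invariant, $\sum a_id_i$ is even, and
$$\det T_0=\prod(4a_id_i-1)\equiv\pm\Bigl(1-4\sum a_id_i\Bigr)\equiv\pm1\pmod 8,$$
as required.
\end{proof}

Mehran deduced from her theorem that a Kummer surface has finitely many K3 double covers, and found $373$ of them when $A$ is a general Jacobian. With $(3)$ removed, the count is seen to be the same for every polarization.

\begin{corollary}
Up to isomorphism, at most $373$ K3 surfaces have a rational map of degree two to $\kum(A)$. If $A$ has Picard number one, there are exactly $373$.
\end{corollary}

\begin{proof}
The sublattices of $T_A$ satisfying $(2)$ correspond to the subspaces of $T_A/2T_A$ of codimension at most four. There are $1+31+155+155+31=373$ of these when $\rank T_A=5$, and fewer in smaller rank. By the claim, each such sublattice embeds primitively in $\Lambda$. By the surjectivity of the period map (\cite[Chapter 7]{Huy}) it is the period lattice of a K3 surface, which is unique by theorems \ref{torelli} and \ref{unique}.

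A Hodge isometry between two of the sublattices extends to a Hodge isometry $f$ of $T_A\otimes\Q$. In rank five, $f$ has $1$ or $-1$ as an eigenvalue, as does every isometry in odd dimension. The rational Hodge structure $T_A\otimes\Q$ is irreducible, so $f=\pm\mathrm{id}$ and the two sublattices coincide.
\end{proof}

\end{document}
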